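\documentclass[reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theoremA}{Theorem A}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Fb}{\overline{F}}

\begin{document}
\title[Persistence of AR(1)-sequences with arbitrary innovations]
{Persistence of AR(1)-sequences with arbitrary innovations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X_n=aX_{n-1}+\xi_n$ with $a\in(0,1)$, and let $T_0=\min\{n\ge1:X_n\le0\}$. We give a necessary and sufficient condition on the law of the innovations for the tail of $T_0$ to be purely exponential, and another one for the remainder to be exponentially smaller than the main term. Neither a density nor an assumption on the left tail is required. Both conditions hold for every non-degenerate law such that $\xi_1^+$ has all moments, including discrete and singular laws, and also for Pareto-type and stable tails. For regularly varying tails we compute the non-exponential factors which appear when the conditions fail. The proofs use a dual Markov chain which has an accessible atom.
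\end{abstract}
\maketitle

\section{Introduction and setting}
Exact tail asymptotics for the exit time of a Markov chain are usually derived from a smoothing property of its transition kernel. For autoregressive sequences this leads to assumptions on the local structure of the innovations. In this paper we show that the local structure is irrelevant, and we determine exactly when the tail is purely exponential.

Let $\xi,\xi_1,\xi_2,\ldots$ be independent and identically distributed, fix $a\in(0,1)$, and put
\[
X_n=aX_{n-1}+\xi_n,\qquad T_M:=\min\{n\ge1:X_n\le M\}.
\]
We write $\PP_x$ if $X_0=x$, and $\PP_\mu$ if $X_0$ has law $\mu$. It suffices to study $T_0$, because $X_n-M$ satisfies the same recursion with innovations $\xi_n-(1-a)M$. Let $b\le\infty$ be the essential supremum of $\xi$ and let $x_*:=b/(1-a)$. Our only standing assumption is the non-degeneracy condition
\begin{equation}\label{nondeg}
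\PP(\xi>0)\,\PP(\xi<0)>0,\qquad\text{and}\qquad \PP(-ax_*<\xi<b)>0\ \text{ if }b<\infty.
\end{equation}
If only the second part fails, then trivially $\PP_x(T_0>n)=\PP(\xi=b)^n$ for $0\le x\le x_*$.

The exponent $\lambda_a=-\lim n^{-1}\log\PP_x(T_0>n)$ was studied by Aurzada, Mukherjee and Zeitouni \cite{AMZ} and by Hinrichs, Kolb and Wachtel \cite{HKW}. The main theorem of \cite[Section 5]{HKW} states that
\begin{equation}\label{HKW}
\PP_x(T_0=n)=c(x)e^{-\lambda_an}+O\bigl(e^{-(\lambda_a+\gamma)n}\bigr),\qquad c(x)>0,\ \gamma>0,
\end{equation}
if $\xi$ has an almost everywhere positive density, $\xi^+$ has all moments and $\xi^-$ has some power moment. That paper also treats bounded innovations under density assumptions, and related results follow from the criteria of Champagnat and Villemonais \cite{CV}. It leaves open the case of discrete innovations, the case of heavy tails, and the description of the initial laws under which the exponent equals $\lambda_a$.

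There has been partial progress on the first two questions. Vysotsky and Wachtel \cite{VW} found the exact asymptotics for $\xi=\pm1$ and $a\le2/3$, and for other two-point laws in a corresponding range of $a$. Their method uses that the killed chain is deterministic in reversed time, which fails for larger $a$. For tails regularly varying of index $-r$, it is shown in \cite[Section 6]{HKW} that \eqref{HKW} can fail, and it is conjectured there that $\lambda_a=r\log(1/a)$. Mendon\c{c}a and Smii \cite{MS} disproved this conjecture for stable laws by bounding the exponent. Logarithmic tails, for which $\lambda_a=0$, are the subject of \cite{DHKW}.

To describe our results, put $A:=1/a$ and
\[
r:=\sup\{t\ge0:\EE(\xi^+)^t<\infty\}\in[0,\infty].
\]
Further, let
\[
S_n:=\sum_{k=1}^na^{k-1}\xi_k,\qquad \rho_y:=\min\{n\ge1:S_n>y\},\qquad
\varphi(s):=\EE[s^{\rho_0};\rho_0<\infty].
\]
We shall see that $\lambda_a>0$ if and only if $r>0$. For $r>0$ there are three regimes.
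\begin{itemize}
\item If $r=\infty$ or $\varphi(A^r)>1$, then \eqref{HKW} holds. This is the only regime in which it holds.
\item If $\varphi(A^r)=1$, then $\lambda_a=r\log A$, and $e^{\lambda_an}\PP_x(T_0>n)$ has a positive limit if and only if $\EE[\xi^r\ell(\xi)\log\xi;\xi>1]<\infty$. Here $\ell$ is an explicit slowly varying function, which may be omitted if $\EE\log(1+\xi^-)<\infty$.
\item If $\varphi(A^r)<1$, then $\lambda_a=r\log A$ and $e^{\lambda_an}\PP_x(T_0>n)\to0$.
\end{itemize}
In particular, the assumptions on the density and on $\xi^-$ can be deleted from the theorem of \cite{HKW}.

Our starting point is Siegmund's duality \cite{Si}, in the form for monotone recursions due to Asmussen and Sigman \cite{AS}. It shows that $\PP_0(T_0>n)$ is the renewal sequence generated by $\rho_0$. For continuous innovations this identity is known. Alsmeyer, Bostan, Raschel and Simon \cite{ABRS} proved an equivalent factorisation in the symmetric case. Donnart and Simon \cite{DS} removed the symmetry and expressed $\lambda_a$ through the dual first passage generating function; under a condition on its singularity, $e^{\lambda_a}$ is a root of the resulting equation (see also the account in \cite[Section 1.3]{MS}). The eigenvalue equation of \cite{VW} is an equation of this kind too. Our contribution is the analysis of the tail of $\rho_0$ for an arbitrary law, which decides between the three regimes.

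Section~\ref{s:dual} sets up the duality. Section~\ref{s:gap} characterises \eqref{HKW}. Section~\ref{s:crit} characterises purely exponential decay and answers the question about initial laws. Section~\ref{s:reg} gives exact asymptotics for regularly varying tails and shows that all three regimes occur. Section~\ref{s:dis} comments on the method and its limits.

\section{Renewal structure: approach via duality}\label{s:dual}
Throughout, $C$ denotes a finite constant which may change from line to line, $\|\cdot\|$ is the supremum norm on $[0,\infty)$, and
\[
\Fb(y):=\PP(\xi>y),\qquad W_t(y):=(1+y)^{-t}.
\]
The dual chain is defined by
\[
Z_n=A(Z_{n-1}^+-\xi_n),\qquad n\ge1,
\]
and we write $\mathbf P_y$ if $Z_0=y$.

\begin{lemma}\label{l:dual}
For all $x,y\ge0$ and $n\ge1$ we have $\PP_x(X_n>y,T_0>n)=\mathbf P_y(Z_n<x)$.
\end{lemma}
\begin{proof}
Put $D_k(z):=A(z^+-\xi_k)$. For every real $z$, the inequalities $X_k>0$ and $X_k>z$ hold together if and only if $X_{k-1}>D_k(z)$. Using this for $k=n,\ldots,1$, we see that the event on the left is $\{x>D_1\circ\dots\circ D_n(y)\}$. It remains to reverse the order of $\xi_1,\ldots,\xi_n$.
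\end{proof}

If $Z_0=y\ge0$, then $Z_n=A^n(y-S_n)$ for $n\le\rho_y$. Hence $\rho_y$ is the first time at which $Z$ is negative. After each such time the chain evolves as if started at $0$. The kernels of the two killed chains are
\[
P_+g(x):=\EE[g(ax+\xi);ax+\xi>0],\qquad Qg(y):=\EE[g(A(y-\xi));\xi\le y].
\]
For $n\ge1$ and $x,y\ge0$ let
\[
f_n(y):=\PP(\rho_y=n)=Q^{n-1}\Fb(y),\qquad q_n(y,x):=Q^n\one_{[0,x)}(y).
\]
We also put $f_n:=f_n(0)$, $v_n(x):=q_n(0,x)$, $v_0:=1$, and $u_n:=\PP_0(T_0>n)$ for $n\ge0$. Splitting at the first, respectively the last, negative value of $Z$, we obtain from Lemma~\ref{l:dual} that
\begin{align}
\PP_x(X_n>y,T_0>n)&=q_n(y,x)+\sum_{k=1}^nf_k(y)\PP_x(T_0>n-k),\label{first}\\
\PP_x(T_0>n)&=\sum_{k=0}^nv_k(x)u_{n-k}.\label{last}
\end{align}
Moreover, for $n\ge0$,
\begin{equation}\label{Pv}
P_+v_n(x)=\mathbf P_0(\rho_0>n,\ Z_n<ax+\xi_{n+1})=f_{n+1}+v_{n+1}(x).
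\end{equation}

For $x=y=0$, \eqref{first} is the renewal equation $u_n=\sum_{k=1}^nf_ku_{n-k}$. Thus $\sum_n u_ns^n=\sum_{j\ge0}\varphi(s)^j$ for $s\ge0$. Define
\[
R:=\sup\{s\ge0:\varphi(s)\le1\},\qquad \lambda_a:=\log R,\qquad \kappa:=\frac{\lambda_a}{\log A}.
\]
Since $f_1=\PP(\xi>0)>0$, we have $1\le R<\infty$, and $\varphi(R)\le1$ by monotone convergence. Renewal sequences are supermultiplicative, so $u_n^{1/n}\to1/R$. Hence $\lambda_a$ is the persistence exponent for $x=0$. We shall see in Section~\ref{s:crit} that it is the exponent for every $x\ge0$.

Put $m:=\sum_n nR^nf_n$ if $\varphi(R)=1$, and $m:=\infty$ otherwise. The sequence $R^nu_n$ is the renewal sequence of the aperiodic, possibly defective, law $(R^nf_n)$. By the renewal theorem,
\begin{equation}\label{EFP}
R^nu_n\le1\qquad\text{and}\qquad R^nu_n\to1/m.
\end{equation}
Finally, let
\[
V(x):=\sum_{n\ge0}R^nv_n(x),\qquad h(y):=\sum_{n\ge1}R^nf_n(y),\qquad G:=\sum_{n\ge0}(RQ)^n.
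\]
Then $h=RG\Fb$. The function $V$ is non-decreasing, $V(0)=1$, and \eqref{Pv} gives
\begin{equation}\label{harm}
RP_+V=V-1+\varphi(R).
\end{equation}

The next lemma takes the place of the compactness arguments in \cite{HKW}.

\begin{lemma}\label{l:green}
The function $h$ is non-increasing, right-continuous and bounded by $1$. For every $K\in[0,x_*)$ the function $G\one_{[0,K]}$ is bounded.
\end{lemma}
\begin{proof}
By \eqref{first} with $x=0$, for $0<s<R$,
\[
\sum_{n\ge1}s^nf_n(y)=(1-\varphi(s))\sum_{n\ge1}s^n\PP_0(X_n>y,T_0>n).
\]
The right-hand side is non-increasing and right-continuous in $y$. This pair of properties passes to the increasing limit as $s\uparrow R$. In particular, $h\le h(0)=\varphi(R)\le1$.

Since $K<x_*$, there are $b'\in(0,b)$ and $j\ge1$ with $b'(1+a+\dots+a^{j-1})>K$. Therefore
\begin{equation}\label{access}
\PP(\rho_z\le j)\ge\Fb(b')^j>0,\qquad 0\le z\le K.
\end{equation}
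By the Markov property,
\[
\Fb(b')^j(RQ)^n\one_{[0,K]}(y)\le\sum_{i=n+1}^{n+j}R^if_i(y).
\]
Summing over $n$, we get $\Fb(b')^jG\one_{[0,K]}\le jh\le j$.
\end{proof}

\begin{lemma}\label{l:qsd}
If $R>1$ and $\varphi(R)=1$, then $h(y)=\nu((y,\infty))$ for a probability measure $\nu$ on $(0,\infty)$. It is quasi-stationary, $R\nu P_+=\nu$, and $\int V\,d\nu=m$.
\end{lemma}
\begin{proof}
Letting $y\to\infty$ in $h=R\Fb+RQh$ gives $h(\infty)=Rh(\infty)$, so $h(\infty)=0$. As $h(0)=1$, the measure $\nu$ exists. Next,
\[
\nu P_+((y,\infty))=\EE\,\nu((A(y-\xi),\infty))=\Fb(y)+Qh(y)=h(y)/R.
\]
By Fubini's theorem, $R^n\int v_n\,d\nu=(RQ)^nh(0)=\sum_{k>n}R^kf_k$ for $n\ge0$. The sum of these terms is $m$.
\end{proof}

\begin{lemma}\label{l:lower}
\textup{(a)} If $t>0$ and $\varphi(A^t)<\infty$, then $t\le r$. If in addition $\EE\log(1+\xi^-)<\infty$, then $\EE(\xi^+)^t<\infty$. In particular, we always have $\kappa\le r$.

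\textup{(b)} If $r>0$, then $\PP(\rho_0=\infty)>0$.
\end{lemma}
\begin{proof}
Choose $0<c_1<c_2$ with $\PP(-c_2\le\xi\le-c_1)>0$. Then choose $j$ so large that $\sum_{k>j}a^{k-1}A^{k/2}<c_1$ and $\PP(|\xi|\le A^{j/2})>0$. Let $\pi_n$ be the probability of the event
\[
\{-c_2\le\xi_k\le-c_1\text{ for }k\le j,\quad |\xi_k|\le A^{k/2}\text{ for }j<k\le n\}.
\]
On this event $-C\le S_k<0$ for $1\le k\le n$. Hence
\[
f_{n+1}\ge\pi_n\Fb(CA^n).
\]
Since $\pi_{n+1}/\pi_n\to1$, we have $\pi_n=e^{-o(n)}$. So $\varphi(A^t)<\infty$ implies $\Fb(CA^n)\le A^{-tn+o(n)}$, and thus $t\le r$. Under the additional assumption we then have $\EE\log(1+|\xi|)<\infty$, so that $\inf_n\pi_n>0$ and $\sum_n A^{tn}\Fb(CA^n)<\infty$. This proves (a).

For (b), replace $|\xi_k|\le A^{k/2}$ by $\xi_k\le A^{k/2}$ and take $n=\infty$. The resulting event implies $\rho_0=\infty$, and its probability is positive because $\sum_k\Fb(A^{k/2})<\infty$.
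\end{proof}

\section{Exponential decay with an exponentially small remainder}\label{s:gap}
By the definition of $R$, the inequality $\kappa<r$ holds if and only if $r=\infty$ or $\varphi(A^r)\in(1,\infty]$.

\begin{theorem}\label{t:gap}
The following statements are equivalent:
\begin{itemize}
\item[(i)] $\kappa<r$;
\item[(ii)] $\PP_0(T_0>n)=ce^{-\lambda_an}+O(e^{-(\lambda_a+\gamma)n})$ for some $c,\gamma>0$.
\end{itemize}
If they hold, then $\lambda_a>0$, $\varphi(e^{\lambda_a})=1$, $m<\infty$, and $V$ is finite with $V=e^{\lambda_a}P_+V$. Moreover, for every $t\in(\kappa,r)$ there are $C,\gamma>0$ such that, for all $x,y\ge0$ and $n\ge1$,
\begin{equation}\label{gap}
\Bigl|e^{\lambda_an}\PP_x(X_n>y,T_0>n)-\frac{V(x)h(y)}{m}\Bigr|\le Ce^{-\gamma n}\Bigl(\frac{1+x}{1+y}\Bigr)^t.
\end{equation}
\end{theorem}

Taking $y=0$ and differences in $n$, we obtain \eqref{HKW} with $c(x)=(e^{\lambda_a}-1)V(x)/m$. It also follows that the law of $X_n$ given $T_0>n$ converges to $\nu$ exponentially fast in the Kolmogorov distance.

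\begin{corollary}\label{c:gap}
Each of the following conditions implies \eqref{HKW} and \eqref{gap}:
\begin{itemize}
\item[(a)] $\EE(\xi^+)^t<\infty$ for all $t>0$;
\item[(b)] $\EE(\xi^+)^t<\infty$ for one $t$ with $a^t<\PP(\xi>0)$;
\item[(c)] $0<r<\infty$, $\EE(\xi^+)^r=\infty$ and $\EE\log(1+\xi^-)<\infty$.
\end{itemize}
\end{corollary}
\begin{proof}
In case (a), $r=\infty$. In case (b), $\varphi(A^t)\ge A^tf_1>1$, so $\kappa<t\le r$. In case (c), $\varphi(A^r)=\infty$ by Lemma~\ref{l:lower}.
\end{proof}

Case (c) covers tails $\Fb(x)\sim cx^{-r}$, in particular those of Student and stable laws. In this case $\lambda_a<r\log A$ for every position of the barrier, which extends the counterexamples of \cite{MS} to the conjecture of \cite{HKW}.

\begin{remark}
For $\xi=\pm1$, condition \eqref{nondeg} means $a>1/2$. So Theorem~\ref{t:gap} covers the range $a>2/3$ left open in \cite{VW}. There the chain is killed on entering $(-\infty,0)$. For that convention one defines $\rho_y$ by $S_n\ge y$ and interchanges strict and weak inequalities in Lemma~\ref{l:dual} and in the definitions of $\Fb$, $P_+$, $Q$ and $q_n$. The proof of the theorem is unchanged. Convergence in total variation cannot hold in general: in \cite{VW} the conditional laws are atomic, while their limit has no atoms.\hfill$\diamond$
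\end{remark}

The main step is to show that $\varphi$ converges beyond $R$. We use a drift argument of the type familiar from geometric ergodicity \cite[Chapter 15]{MT}.

\begin{lemma}\label{l:drift}
Let $\widehat Q$ be a kernel with $0\le\widehat Q\le Q$, and let $W:[0,\infty)\to(0,1]$ be non-increasing. Suppose that $R\widehat QW\le\theta_0W$ on $(K,\infty)$ for some $\theta_0<1$ and $K\in[0,x_*)$. Then there are $C$ and $\theta\in(0,1)$ such that $(R\widehat Q)^nW\le C\theta^nW$ for all $n$.
\end{lemma}
\begin{proof}
Put $B:=[0,K]$, $\widehat G:=\sum_{n\ge0}(R\widehat Q)^n$ and $C_1:=\|G\one_B\|/W(K)$. By Lemma~\ref{l:green}, $C_1$ is finite. The partial sums $g_N:=\sum_{n<N}(R\widehat Q)^n\one_B$ satisfy $g_N\le C_1W$ on $B$, and $g_{N+1}=R\widehat Qg_N$ outside $B$. By induction $g_N\le C_1W$ everywhere, so $\widehat G\one_B\le C_1W$.

On the whole half-line we have $(1-\theta_0)W\le W-R\widehat QW+R\one_B$. Applying $(R\widehat Q)^n$ and summing over $n$, we get $(1-\theta_0)\widehat GW\le W+R\widehat G\one_B$. Thus $H:=\widehat GW$ satisfies $W\le H\le C_2W$ with some $C_2>1$. Consequently $R\widehat QH=H-W\le(1-1/C_2)H$, and the claim follows by iteration.
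\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:gap}]
Assume (i) and fix $t\in(\kappa,r)$, so that $Ra^t<1$. We first show that, for some $\theta<1$,
\begin{equation}\label{contract}
(RQ)^nW_t\le C\theta^nW_t,\qquad n\ge0.
\end{equation}

Let $b=\infty$. For every $\varepsilon\in(0,1)$,
\[
QW_t(y)\le W_t(A(1-\varepsilon)y)+\Fb(\varepsilon y).
\]
Since $\Fb(y)=o(y^{-t})$, we get $\limsup_{y\to\infty}RQW_t(y)/W_t(y)\le Ra^t<1$. As $x_*=\infty$, Lemma~\ref{l:drift} gives \eqref{contract}.

Let now $b<\infty$, and put $p:=\PP(\xi=b)$. We have $Rp\le Rf_1\le\varphi(R)\le1$. The first inequality is strict if $\PP(0<\xi<b)>0$. Otherwise \eqref{nondeg} yields $\mathbf P_0(0\le Z_1<x_*)>0$. Then $f_n>0$ for some $n\ge2$ by \eqref{access}, and the second inequality is strict. In both cases $Rp<1$. We can therefore choose first $\eta>0$ and then $0<\delta<\min(\eta,x_*)$ such that
\[
\theta_1:=R\,\Fb(b-\eta)+R\Bigl(\frac{\delta}{\eta-\delta}\Bigr)^t<1.
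\]
Put $W(y):=(\delta/\max(\delta,y-x_*))^t$, and note that
\[
A(y-\xi)-x_*=A\bigl((y-x_*)+(b-\xi)\bigr).
\]
For $y>x_*+\delta$ this gives $RQW(y)\le Ra^tW(y)$. For $|y-x_*|\le\delta$ we have $W(y)=1$, and $\xi\le b-\eta$ implies $A(y-\xi)-x_*\ge\eta-\delta$. Hence $RQW(y)\le\theta_1W(y)$ for these $y$. So Lemma~\ref{l:drift} applies with $K=x_*-\delta$. Since $W\asymp W_t$, we again obtain \eqref{contract}.

We have $\Fb\le CW_t$ and $\one_{[0,x)}\le(1+x)^tW_t$. Therefore \eqref{contract} implies
\begin{equation}\label{fq}
R^nf_n(y)\le C\theta^n(1+y)^{-t},\qquad R^nq_n(y,x)\le C\theta^n\Bigl(\frac{1+x}{1+y}\Bigr)^t.
\end{equation}
In particular, $V$ is finite and $\varphi$ is analytic in a disc of radius larger than $R$. By the definition of $R$ this forces $\varphi(R)=1$ and $m=R\varphi'(R)<\infty$. Lemma~\ref{l:lower}(b) says that $\varphi(1)<1$, so $R>1$. The equation $V=RP_+V$ is \eqref{harm}.

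Since $f_1>0$, the only zero of $1-\varphi$ in $\{|z|\le R\}$ is $z=R$, and it is simple. Hence
\[
\sum_{n\ge0}\Bigl(R^nu_n-\frac1m\Bigr)z^n=\frac1{1-\varphi(Rz)}-\frac1{m(1-z)}
\]
extends analytically to a disc of radius larger than $1$. After increasing $\theta<1$ we thus have $|R^nu_n-1/m|\le C\theta^n$. By \eqref{last} and \eqref{fq},
\[
|R^n\PP_x(T_0>n)-V(x)/m|\le C(n+1)\theta^n(1+x)^t.
\]
We insert this into \eqref{first} and use \eqref{fq} once more. This bounds the left-hand side of \eqref{gap} by $C(n+1)^2\theta^n(1+x)^t(1+y)^{-t}$, which proves \eqref{gap} and (ii).

Conversely, assume (ii). Then $U(z):=\sum_n u_nz^n$ is meromorphic in a disc of radius larger than $R$ and has a pole at $R$. So $\varphi=1-1/U$ continues analytically to a neighbourhood of $R$. By Pringsheim's theorem the radius of convergence of $\varphi$ exceeds $R$, that is, $\varphi(A^t)<\infty$ for some $t>\kappa$. Lemma~\ref{l:lower}(a) gives $\kappa<t\le r$.
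\end{proof}

\section{A necessary and sufficient condition for purely exponential decay}\label{s:crit}
For all $x,y\ge0$ the series $\sum_nR^nq_n(y,x)$ converges. This follows from Lemma~\ref{l:green} if $b=\infty$, and from \eqref{fq} if $b<\infty$. So $V$ is always finite. By monotonicity in $x$, \eqref{last}, \eqref{EFP} and dominated convergence,
\begin{equation}\label{limit}
u_n\le\PP_x(T_0>n)\le V(x)e^{-\lambda_an},\qquad \lim_{n\to\infty}e^{\lambda_an}\PP_x(T_0>n)=\frac{V(x)}m.
\end{equation}
Thus $\lambda_a$ is the exponent for every $x\ge0$. It is positive if and only if $r>0$, since either $\kappa=r$ or Theorem~\ref{t:gap} applies.

It remains to decide when $m$ is finite. The left tail enters through the functions
\[
\ell(x):=\prod_{k\ge0:\,A^k\le x}\PP(\xi\ge-A^k),\qquad \Phi(x):=(1+x)^\kappa\ell(x),\qquad x\ge0.
\]
The function $\ell$ is positive, non-increasing and slowly varying. It is bounded away from zero exactly when $\EE\log(1+\xi^-)<\infty$.

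\begin{theorem}\label{t:crit}
Assume that $r>0$. The limit in \eqref{limit} is positive if and only if
\begin{equation}\label{xlogx}
\varphi(e^{\lambda_a})=1\qquad\text{and}\qquad\EE[\xi^\kappa\ell(\xi)\log\xi;\,\xi>1]<\infty.
\end{equation}
In this case $\PP_x(X_n>y\mid T_0>n)\to\nu((y,\infty))$ for all $x,y\ge0$.
\end{theorem}

\subsection{Growth of the function $V$}
\begin{proposition}\label{p:V}
If $r>0$, then $V\asymp\Phi$ on $[0,\infty)$.
\end{proposition}
\begin{proof}
We begin with the lower bound. Put $\Sigma:=\sum_{i=0}^{n-1}a^i\xi_{n-i}^-$. Since $A^kX_k=x+\sum_{j\le k}A^j\xi_j$, the inequality $A^n\Sigma<x$ implies $T_0>n$. The event $E:=\{\xi_{n-i}^-\le A^i\text{ for }0\le i<n\}$ has probability at least $\ell(A^n)$. By independence, and because $\PP(\xi^-\le A^i)\ge f_1$,
\[
\EE[\Sigma\mid E]\le\frac1{f_1}\,\EE\sum_{i\ge0}a^i\xi^-\one_{\{a^i\xi^-\le1\}}\le\frac1{f_1(1-a)}.
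\]
With $C_0:=2/(f_1(1-a))$, Markov's inequality gives
\begin{equation}\label{survive}
\PP_x(T_0>n)\ge\tfrac12\ell(A^n)\qquad\text{for }x\ge C_0A^n.
\end{equation}
By \eqref{limit}, $V(C_0A^n)\ge\frac12R^n\ell(A^n)$. Since $V\ge1$ is non-decreasing and $\Phi$ is regularly varying, we obtain $\Phi\le CV$. Evaluating \eqref{harm} at zero gives $R\,\EE[V(\xi);\xi>0]=\varphi(R)\le1$. Hence
\begin{equation}\label{EPhi}
\EE\Phi(\xi^+)<\infty.
\end{equation}

For the upper bound let $V_N:=\sum_{n<N}R^nv_n$. Then $V_0=0$, and $V_{N+1}\le1+RP_+V_N$ by \eqref{Pv}. Put
\[
x_k:=A^k+A^{k/2},\qquad d_k:=x_{k-1}-ax_k=(\sqrt a-a)A^{k/2},\qquad \phi_k:=R^k\ell(A^k),
\]
and fix $\theta\in(a^{\kappa/4},1)$. We show by induction on $N$ that, for a suitable $D\ge1$,
\begin{equation}\label{induct}
V_N(x_k)\le D\phi_k(2-\theta^k),\qquad k\ge0.
\end{equation}
The constants below depend neither on $N$ nor on $D$.

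If \eqref{induct} holds for $N$, then $V_N\le CD\Phi$ by monotonicity. For large $k$ we have $ax_k\le A^k$, and so
\[
V_{N+1}(x_k)\le1+R\,\PP(\xi\ge-A^k)V_N(x_{k-1})+CD\,\EE[\Phi(ax_k+\xi);\xi>d_k].
\]
The middle term is at most $D\phi_k(2-\theta^{k-1})$. As $\Phi$ is regularly varying of positive index, $\Phi(x+z)\le C(\Phi(x)+\Phi(z))$ for $x,z\ge0$. So the last expectation is at most $C\phi_k\Fb(d_k)+C\EE\Phi(\xi^+)$. By \eqref{EPhi}, $\EE(\xi^+)^{\kappa/2}<\infty$, and thus $\Fb(d_k)\le Ca^{k\kappa/4}$. Also $1\le C\phi_ka^{k\kappa/4}$. Altogether, there is $k_0$, independent of $N$ and $D$, such that
\[
V_{N+1}(x_k)\le D\phi_k\bigl(2-\theta^{k-1}+Ca^{k\kappa/4}\bigr)\le D\phi_k(2-\theta^k),\qquad k\ge k_0.
\]
If we take $D\ge\max_{k<k_0}V(x_k)/\phi_k$, then the same bound holds for $k<k_0$. This proves \eqref{induct}, and $V\le C\Phi$ follows by letting $N\to\infty$.
\end{proof}

\subsection{Proof of Theorem~\ref{t:crit}}
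Assume that $m<\infty$. Then $\varphi(R)=1$ by the definition of $m$, and \eqref{Pv} at $x=0$ gives
\[
m=R\,\EE\Bigl[\sum_{n\ge0}(n+1)R^nv_n(\xi);\,\xi>0\Bigr].
\]
Let $x$ be large and $N:=\lfloor\frac12\log_Ax\rfloor$. Since $v_n\le1$, Proposition~\ref{p:V} shows that
\[
\sum_{n\le N}R^nv_n(x)\le Cx^{\kappa/2}\le V(x)/2.
\]
Hence $\sum_n(n+1)R^nv_n(x)\ge NV(x)/2$, and the moment condition in \eqref{xlogx} follows.

Conversely, assume \eqref{xlogx}. By Lemma~\ref{l:qsd} we have to show that $\int V\,d\nu<\infty$. By the same lemma and \eqref{harm}, both marginals of the measure
\[
\Pi(dx,dz):=R\,\nu(dx)P_+(x,dz)V(z)
\]
are equal to $V\,d\nu$. Let $I:=(0,y]$ and $I^c:=(y,\infty)$. Since $\Pi(I\times I)\le V(y)<\infty$, we conclude that
\[
\Pi(I^c\times I)=\Pi(I\times I^c).
\]
If $x\le y<ax+\xi$, then $\xi>(1-a)y$ and $ax+\xi<\xi/(1-a)$. By Proposition~\ref{p:V}, the right-hand side is therefore at most $C\,\EE[\Phi(\xi);\xi>(1-a)y]$.

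To bound the left-hand side from below, put $\varepsilon:=\min(a/2,1-\sqrt a)$. If $y<x\le\sqrt Ay$ and $|\xi|\le\varepsilon y$, then $ay/2\le ax+\xi\le y$, and so $V(x)\le CV(ax+\xi)$. Consequently, for all large $y$,
\[
\int_{(y,\sqrt Ay]}V\,d\nu\le C\,\Pi(I^c\times I)\le C\,\EE[\Phi(\xi);\xi>(1-a)y].
\]
We sum this over $y=A^{k/2}$ with $k$ large. The sum on the right is finite by \eqref{xlogx}, so $m<\infty$.

The last assertion follows from \eqref{first}, \eqref{limit} and dominated convergence, because $R^nq_n(y,x)\to0$.\qed

\subsection{General initial distributions}
Part (a) of the next result answers the question posed at the end of \cite[Section 2]{HKW}.

\begin{corollary}
Assume that $r>0$, and let $\mu$ be a probability measure on $[0,\infty)$.
\begin{itemize}
\item[(a)] We have $-n^{-1}\log\PP_\mu(T_0>n)\to\lambda_a$ if and only if $\int x^t\mu(dx)<\infty$ for all $t\in(0,\kappa)$.
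\item[(b)] Under \eqref{xlogx}, $e^{\lambda_an}\PP_\mu(T_0>n)\to m^{-1}\int V\,d\mu$. This limit is finite if and only if $\int\Phi\,d\mu<\infty$.
\end{itemize}
\end{corollary}
\begin{proof}
For $s\in(0,1)$, \eqref{limit} and Proposition~\ref{p:V} give
\[
u_n\le\PP_x(T_0>n)\le\PP_x(T_0>n)^s\le C(1+x)^{s\kappa}e^{-s\lambda_an}.
\]
So the moment condition in (a) is sufficient. If the exponent under $\PP_\mu$ is $\lambda_a$, then \eqref{survive} yields $\mu([C_0A^n,\infty))\le A^{-\kappa n+o(n)}$, so the condition is necessary. Part (b) follows from \eqref{limit}, by dominated convergence if $\int V\,d\mu<\infty$ and by Fatou's lemma otherwise.
\end{proof}

\section{Innovations with regularly varying tails}\label{s:reg}
Up to the end of Subsection~\ref{ss:proof} we assume that
\begin{equation}\label{RV}
\Fb(x)=x^{-r}L(x),\qquad \EE\log(1+\xi^-)<\infty,\qquad \varphi(A^r)\le1,
\end{equation}
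where $r\in(0,\infty)$ and $L$ is slowly varying. The last condition says that Theorem~\ref{t:gap} does not apply, so $R=A^r$. Put $L_n:=L(A^n)=R^n\Fb(A^n)$. Then $L_{n+1}\sim L_n$, and $\sum_n L_n<\infty$ by Lemma~\ref{l:lower}(a). We assume also that this sequence is subexponential:
\begin{equation}\label{subexp}
\sum_{k=0}^nL_kL_{n-k}\sim2L_n\sum_{k\ge0}L_k.
\end{equation}
This holds whenever $(L_n)$ is regularly varying, for example if $L(x)\sim(\log x)^{-\beta}$ with $\beta>1$.

Under \eqref{RV} the limit $S_\infty=\lim S_n$ exists and is finite almost surely. Let
\[
\chi(y):=R\,\EE[(y-S_\infty)^{-r};\rho_y=\infty],\qquad y\ge0.
\]
For a summable sequence $g$ which is regularly varying of index $-\beta$, put
\[
\Delta_n(g):=\begin{cases}
g_n\big/\bigl(\sum_{k>n}g_k\bigr)^2,&\beta=1,\\[3pt]
(\beta-1)\sin(\pi(\beta-1))\big/(\pi n^2g_n),&1<\beta<2,\\[3pt]
1\big/\sum_{k\le n}kg_k,&\beta\ge2.
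\end{cases}
\]

\begin{theorem}\label{t:reg}
Assume \eqref{RV} and \eqref{subexp}, and let $x,y\ge0$. Then $0<\chi(y)<\infty$.
\begin{itemize}
\item[(a)] If $\varphi(A^r)<1$, then
\[
\PP_x(T_0>n)\sim\frac{\chi(0)V(x)}{(1-\varphi(A^r))^2}\,\PP(\xi>a^{-n}).
\]
\item[(b)] If $\varphi(A^r)=1$ and $(L_k)$ is regularly varying, then
\[
\PP_x(T_0>n)\sim\frac{V(x)}{\chi(0)}\,\Delta_n\bigl((L_k)\bigr)\,a^{rn}.
\]
\end{itemize}
In both cases
\[
\PP_x(X_n>y\mid T_0>n)\to h(y)+(1-\varphi(A^r))\frac{\chi(y)}{\chi(0)}.
\]
\end{theorem}

For $L(x)\sim(\log x)^{-\beta}$, the factor multiplying $a^{rn}$ has order $n^{-\beta}$ in case (a). In case (b) its order is $n^{\beta-2}$ for $1<\beta<2$, $1/\log n$ for $\beta=2$, and $1$ for $\beta>2$.

We shall use the following known renewal theorems.

\begin{theoremA}
Let $(g_n)_{n\ge1}$ be non-negative with $g_1>0$ and $\sigma:=\sum_n g_n\le1$. Define $w_0=1$ and $w_n=\sum_{k=1}^ng_kw_{n-k}$.
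\begin{itemize}
\item[(a)] If $\sigma<1$, $g_{n+1}\sim g_n$ and $\sum_{k=1}^{n-1}g_kg_{n-k}\sim2\sigma g_n$, then $w_n\sim g_n/(1-\sigma)^2$.
\item[(b)] If $\sigma=1$ and $g$ is regularly varying of index $-\beta$, then $w_n\sim\Delta_n(g)$.
\end{itemize}
\end{theoremA}
Part (a) is due to Chover, Ney and Wainger \cite{CNW}. For a finite mean, part (b) is the usual renewal theorem. For an infinite mean see \cite{Na,AB} if $\beta=1$, \cite{Do} if $1<\beta<2$, and \cite{Er} if $\beta=2$.

\subsection{Local asymptotics for $\rho_y$}
Call a step of the killed dual chain from $y$ to $z$ a \emph{fall} if $y>K$ and $0\le z<\sqrt y$. Write $Q=Q_0+Q_1$, where $Q_1$ is the part corresponding to falls. By regular variation,
\[
\psi(y):=Q_1\one(y)=\one_{\{y>K\}}\PP(y-a\sqrt y<\xi\le y)=o(\Fb(y)).
\]
We fix $K$ so large that $\psi\le\Fb/2$.

\begin{lemma}\label{l:falls}
\textup{(a)} There is $p>1$ such that $\|Q_0^n(\Fb^{\,p})\|\le C\Fb(A^n)^p$ for all $n$. In particular, $\|(RQ_0)^n\Fb\|\le CL_n$.

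\textup{(b)} If $g\ge0$ is bounded and measurable and $g(y)=o(\Fb(y))$, then $\|(RQ)^ng\|=o(L_n)$.
\end{lemma}
\begin{proof}
Let $\delta:=\min(1/2,r/6)$ and $t\in[r,r+\delta]$. We distinguish the cases $\xi\le\sqrt y$, $\sqrt y<\xi\le y/2$ and $\xi>y/2$. For large $y$ this gives
\[
Q_0W_t(y)\le W_t(A(y-\sqrt y))+\Fb(\sqrt y)W_t(y/2)+\Fb(y/2)W_t(\sqrt y).
\]
Since $\Fb(y)\le Cy^{-3r/4}$ and $t/2+\delta\le3r/4$, we obtain
\begin{equation}\label{Q0}
Q_0W_t\le a^tW_t+CW_{t+\delta}\qquad\text{on }[0,\infty).
\end{equation}
For $t=r+\delta$, Lemma~\ref{l:drift} now yields $\|(RQ_0)^nW_{r+\delta}\|\le C\theta^n$ with $\theta<1$. Choose $t\in(r,r+\delta)$ so close to $r$ that $a^t>\theta/R$. Iterating \eqref{Q0} and using $W_{t+\delta}\le W_{r+\delta}$, we get
\[
\|Q_0^nW_t\|\le a^{tn}+C\sum_{k<n}a^{t(n-1-k)}(\theta/R)^k\le Ca^{tn}.
\]
Take $p\in(1,t/r)$. Potter's bound \cite[Theorem 1.5.6]{BGT} and the monotonicity of $\Fb$ give
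\[
\Fb(z)^p\le C\Fb(A^n)^p\bigl(1+A^{tn}W_t(z)\bigr),\qquad z\ge0.
\]
This proves the first claim in (a). The second follows by H\"older's inequality.

Let $g$ be as in (b). For every $\varepsilon>0$ we have $g\le\varepsilon\Fb+C_\varepsilon W_{r+\delta}$. Since $\theta^n=o(L_n)$, it follows that $\|(RQ_0)^ng\|=o(L_n)$. Splitting at the first fall,
\[
(RQ)^ng=(RQ_0)^ng+\sum_{k=1}^n\Gamma_k(RQ)^{n-k}g,\qquad\Gamma_k:=(RQ_0)^{k-1}RQ_1.
\]
Applying the preceding estimate to $\psi$, we see that $\varepsilon_J:=\sup_{k>J}\|\Gamma_k\one\|/L_k\to0$ as $J\to\infty$. Furthermore, by Lemma~\ref{l:green},
\[
\sum_{k\ge1}\Gamma_k\one\le RG\psi\le h/2\le1/2.
\]
Put $\alpha_n:=\|(RQ)^ng\|/L_n$. For fixed $J$ and $n\to\infty$, these bounds and \eqref{subexp} give
\[
\alpha_n\le o(1)+\bigl(\tfrac12+o(1)\bigr)\max_{1\le k\le J}\alpha_{n-k}+C\varepsilon_J\max_{k<n}\alpha_k,
\]
with $C$ independent of $J$. Choosing $J$ with $C\varepsilon_J\le1/4$ shows that $(\alpha_n)$ is bounded. Then $\limsup_n\alpha_n\le2C\varepsilon_J\sup_k\alpha_k$ for every $J$, so $\alpha_n\to0$.
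\end{proof}

\begin{proposition}\label{p:f}
For every $y\ge0$ we have $0<\chi(y)<\infty$ and $R^nf_n(y)\sim\chi(y)L_n$.
\end{proposition}
\begin{proof}
Let $Z_0=y$ and $Y_n:=\one_{\{\rho_y>n\}}\Fb(Z_n)/\Fb(A^n)$. Then $R^{n+1}f_{n+1}(y)=RL_n\EE Y_n$. Recall that $Z_n=A^n(y-S_n)$ on $\{\rho_y>n\}$. By regular variation and monotonicity of $\Fb$, almost surely
\[
Y_n\to Y:=(y-S_\infty)^{-r}\one_{\{\rho_y=\infty\}}\in[0,\infty].
\]
By Fatou's lemma $\liminf\EE Y_n\ge\EE Y$, and $\EE Y>0$ by Lemma~\ref{l:lower}(b).

Let $E_{J,n}$ be the event that none of the steps $J+1,\ldots,n$ is a fall. By Lemma~\ref{l:falls}(a),
\[
\EE[Y_n^p;E_{J,n}]\le C\,\Fb(A^{n-J})^p/\Fb(A^n)^p\le C_J.
\]
So the variables $Y_n\one_{E_{J,n}}$ are uniformly integrable, and $\limsup_n\EE[Y_n;E_{J,n}]$ is finite and at most $\EE Y$. On the complement we split at the last fall:
\[
L_n\EE[Y_n;E_{J,n}^c]\le\sum_{k=J+1}^nR\,\|(RQ)^{k-1}\psi\|\,\|(RQ_0)^{n-k}\Fb\|\le\varepsilon_J'L_n.
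\]
Here $\varepsilon'_J\to0$ as $J\to\infty$, by Lemma~\ref{l:falls} and \eqref{subexp}. Hence $\EE Y<\infty$ and $\EE Y_n\to\EE Y=\chi(y)/R$.
\end{proof}

\subsection{Completion of the proof of Theorem~\ref{t:reg}}\label{ss:proof}
Write $\tilde f_n:=R^nf_n$ and $\tilde u_n:=R^nu_n$. By Proposition~\ref{p:f}, $\tilde f_n\sim\chi(0)L_n$. Subexponentiality and regular variation are preserved under asymptotic equivalence. So Theorem A gives (a) and (b) for $x=0$. In both cases $\tilde u_{n+1}\sim\tilde u_n$. The renewal equation then shows that, for fixed $J$,
\[
\frac1{\tilde u_n}\sum_{k=J+1}^n\tilde f_k\tilde u_{n-k}\to1-\sum_{k\le J}\tilde f_k.
\]
Letting $J\to\infty$, we obtain, for every sequence $g_n\ge0$ with $g_n/\tilde f_n\to c<\infty$,
\begin{equation}\label{conv}
\frac1{\tilde u_n}\sum_{k=0}^ng_k\tilde u_{n-k}\to\sum_{k\ge0}g_k+c\,(1-\varphi(R)).
\end{equation}

Lemma~\ref{l:falls}(b) gives $R^nq_n(y,x)=o(\tilde f_n)$. We apply \eqref{conv} with $g_n=R^nv_n(x)$ and $c=0$. In view of \eqref{last}, this yields $\PP_x(T_0>n)\sim V(x)u_n$, which proves (a) and (b).

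Finally, take $g_n=R^n\sum_{k=1}^nf_k(y)v_{n-k}(x)$. Then $\sum_n g_n=h(y)V(x)$, and $g_n\sim V(x)\chi(y)L_n$ by Proposition~\ref{p:f} and \eqref{subexp}. By \eqref{first} and \eqref{last}, and since $\tilde f_n\le\tilde u_n$,
\[
R^n\PP_x(X_n>y,T_0>n)=\sum_{k=0}^ng_k\tilde u_{n-k}+o(\tilde u_n).
\]
So the last assertion also follows from \eqref{conv}.\qed

\subsection{All three regimes occur}
We now drop \eqref{RV} and \eqref{subexp}. Let $\varphi_c$ be the function $\varphi$ for the innovations $\xi_n-c$, that is, for the barrier $M=c/(1-a)$. The next result shows that the condition on $\varphi$ in our theorems cannot be replaced by a moment condition. Its part on high barriers was obtained in \cite[Section 6]{HKW} for regularly varying tails with $L(x)=O(\log^{-2r-2}x)$.

\begin{proposition}\label{p:regimes}
Let $0<r<\infty$ and $\EE(\xi^+)^r<\infty$. Then $\varphi_c(A^r)<1$ for all large $c$. If $\xi$ has no atoms, then each of the relations $\varphi_c(A^r)>1$ and $\varphi_c(A^r)=1$ also holds for some $c$ with $\PP(\xi<c)>0$.
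\end{proposition}
\begin{proof}
Put $s:=A^r$ and $N(M):=\sum_{n\ge0}s^n\PP_M(T_M>n)$. Then $N$ is non-increasing, and $\varphi_c(s)<1$ if and only if $N(M)<\infty$.

Let $M\ge1$ and $\delta:=\min(1,r)$. The function $g(z):=z^r-(aM)^\delta z^{r-\delta}$ is non-negative and increasing on $[aM,\infty)$. For $x\ge M$,
\begin{align*}
s\,\EE[g(ax+\xi);ax+\xi>M]&\le sg(ax)+s\,\EE[(ax+\xi^+)^r-(ax)^r]\\
&\le g(x)-\bigl((1-a^\delta)M^\delta-C\bigr)x^{r-\delta},
\end{align*}
with $C$ independent of $M$. For large $M$ this is at most $g(x)-1$. Iteration gives $N(M)\le g(M)<\infty$.

Assume now that $\xi$ has no atoms. Then $\varphi_c(s)\ge s\Fb(c)>1$ when $\PP(\xi<c)$ is positive and small. The coefficients of $\varphi_c$ are continuous in $c$, so $\{c:\varphi_c(s)>1\}$ is open by Fatou's lemma. The set $\{c:\PP(\xi<c)>0\}$ is connected. It therefore suffices to show that $\{M:N(M)<\infty\}$ is open too.

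Let $N(M)<\infty$. The concentration function $\omega(\eta):=\sup_z\PP(z<\xi\le z+\eta)$ tends to zero with $\eta$. By dominated convergence, for small $\eta>0$ and all $x\le M$,
\[
\EE_x[s^{T_M};X_{T_M}>M-\eta]\le\sum_{n\ge1}s^n\min\{\PP_M(T_M\ge n),\omega(\eta)\}\le\tfrac12.
\]
Splitting the path at its successive visits to $(M-\eta,M]$, we obtain $N(M-\eta)\le N(M)\sum_{j\ge0}2^{-j}<\infty$.
\end{proof}

\section{Discussion}\label{s:dis}
For discrete innovations, the laws of $X_n$ for two starting points may be mutually singular for every $n$. This is why compactness and Doeblin-type arguments are hard to apply to $X$ itself. The dual chain is reflected at zero, and so it has an accessible atom for every innovation law. Monotonicity then bounds its weighted occupation times (Lemma~\ref{l:green}). An excursion of the dual chain can be long in only two further ways. It can stay near $x_*$, which is too costly under \eqref{nondeg}. Or it can move off towards infinity and return by one innovation of size about $a^{-n}$. The second mechanism is responsible for all the moment conditions above.

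Theorems~\ref{t:gap} and~\ref{t:crit} describe completely when the decay is purely exponential. When it is not, we have found the exact order of $\PP_x(T_0>n)$ only under the regularity assumptions of Theorem~\ref{t:reg}. For $r=0$ we have not gone beyond \eqref{limit} and the equality $\lambda_a=0$; see \cite{DHKW} for this case. The duality depends on the order of the real line and on $a>0$, so our proofs do not cover negative coefficients or autoregressions of higher order.

\end{document}
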